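\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\renewcommand{\H}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}

\title{Intersection sizes of linear subspaces with the hypercube via quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groenland and Johnston [\emph{arXiv:1810.02729}, 2018] proved that if a $k$-dimensional subspace of $\R^n$ contains more than $2^{k-1}$ vertices of the hypercube, then the number it contains is $35\cdot 2^{k-6}$ or has the form $2^{k-1}+2^i$. Their proof depends on computer searches. We give a short proof by hand, which also determines the possible sizes for each $n$. The idea is to read the linear conditions modulo 4, where they become quadratic forms over $\F_2$. The same argument recovers their theorem on the sizes missing just below $2^{k-1}$.
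\end{abstract}

\section{Introduction}
How many points of $\H^n=\{0,1\}^n$ can lie on a $k$-dimensional linear subspace of $\R^n$? Following Melo and Winter \cite{MW}, let $H(n,k)$ be the set of all answers, and put $H(\infty,k)=\bigcup_{n\geq k}H(n,k)$. A size is ``large'' if it exceeds $2^{k-1}$ and ``small'' otherwise, and we write $H^+(n,k)$ and $H^+(\infty,k)$ for the sets of large sizes. Melo and Winter showed that the second largest size is $\frac34 2^k$ for $k\geq 2$, and made the following predictions.

\begin{conjecture}[\cite{MW}]
\label{conj:large}
The elements of $H^+(\infty,k)$ are the numbers $2^{k-1}+2^i$ with $0\leq i<k$.
\end{conjecture}

\begin{conjecture}[\cite{MW}]
\label{conj:small}
Each of $1,\dots,2^{k-1}$ belongs to $H(\infty,k)$.
\end{conjecture}

Groenland and Johnston \cite{GJ} found that Conjecture \ref{conj:large} overlooks exactly one value. Section \ref{sec:large} contains a new proof of their theorem.

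\begin{theorem}[Theorem 1 in \cite{GJ}]
\label{thm:largeinf}
If $k\geq 6$, then
\[
H^+(\infty,k)=\{2^{k-1}+2^i:0\leq i<k\}\cup\{35\cdot 2^{k-6}\}.
\]
\end{theorem}

As in \cite{GJ}, we obtain this from a description of $H^+(n,k)$ for every $n$ (Theorem \ref{thm:largen}). The original proof, the only one we know of, classifies by computer the hypergraphs formed by the supports of the linear conditions that define the subspace. It then uses induction on $k$, with the base cases $k=6,7,8$ also checked by computer.

Our proof needs no classification, induction or computer. An integer $y\in\{0,1\}$ has $\binom y2$ even, and if $y$ is an integer linear function on the hypercube, then the parity of $\binom y2$ is a quadratic form over $\F_2$. When the intersection is large, either a single condition defines it or passing to these forms loses no information. In the first case its size is read off from Pascal's triangle, and in the second it is an average over the span of the forms.

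Groenland and Johnston also refuted Conjecture \ref{conj:small}, using a further computer search. In Section \ref{sec:small} we deduce that result from the same lemmas.

\begin{theorem}[Theorem 2 in \cite{GJ}]
\label{thm:small}
If $k\geq 8$ and $m\geq 1$, then
\[
H(k+m,k)\cap\left[\tfrac{15}{32}2^k,\tfrac12 2^k\right]=\left\{\tfrac{15}{32}2^k,\ \tfrac{63}{128}2^k,\ \tfrac12 2^k\right\}.
\]
\end{theorem}

The elementary reductions that we share with \cite{GJ,MW}, and the classical facts about quadratic forms, are credited and proved where they appear.

\section{Framework and notation}
\label{sec:framework}
We use the set-up of \cite{GJ,MW}. A $k$-dimensional subspace of $\R^{k+m}$ projects bijectively onto some $k$ of the coordinates, so up to reordering it is the graph of a linear map $L=(L_1,\dots,L_m):\R^k\to\R^m$. We call the $L_i$ the \textbf{conditions} of $L$ and set
\[
I(L)=\{x\in\H^k:L(x)\in\H^m\}=\bigcap_{i=1}^m I(L_i),\qquad \mu(L)=2^{-k}|I(L)|.
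\]
Thus $H(k+m,k)$ is the set of values of $2^k\mu(L)$. Since $H(k,k)=\{2^k\}$, we always take $m\geq1$. The \textbf{support} of a linear map $f:\R^k\to\R$ is $S(f)=\{j:f(e_j)\neq0\}$, where $e_1,\dots,e_k$ is the standard basis. We call $L$ \textbf{ternary} if all its coefficients $L_i(e_j)$ lie in $\{-1,0,1\}$.

Identify $\H^k$ with $\F_2^k$. A \textbf{quadratic form} is a function $q:\F_2^k\to\F_2$ given by $q(x)=\sum_{i\leq j}c_{ij}x_ix_j$. Linear terms are allowed, because $x_i^2=x_i$. The map
\[
B_q(x,y)=q(x+y)+q(x)+q(y)
\]
is an alternating bilinear form which depends linearly on $q$. By the \textbf{rank} of $q$ we mean the rank of $B_q$, so ranks are even and subadditive. The \textbf{bias} of $q$ is $\beta(q)=\E_x(-1)^{q(x)}$, where $x$ is uniform in $\F_2^k$. In other words, $q$ vanishes on a proportion $(1+\beta(q))/2$ of the points.

The next lemma goes back to Dickson \cite{Dickson}; see also \cite[Chapter 15]{MS}.

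\begin{lemma}
\label{lem:bias}
Let $q$ be a non-zero quadratic form of rank $2h$. Then either $\beta(q)=0$, or $h\geq1$ and $\beta(q)=\pm2^{-h}$. In particular, $\beta(q)\leq\frac12$.
\end{lemma}
\begin{proof}
Let $R=\{u:B_q(x,u)=0\text{ for all }x\}$ be the radical of $B_q$. Then
\[
\beta(q)^2=\E_{u,x}(-1)^{q(x+u)+q(x)}=\E_u\left[(-1)^{q(u)}\,\E_x(-1)^{B_q(x,u)}\right]=2^{-k}\sum_{u\in R}(-1)^{q(u)}.
\]
As $q$ is linear on $R$, the last sum is zero unless $q$ vanishes on $R$. In that case the sum is $|R|=2^{k-2h}$, and $h\geq1$ because $q\neq0$.
\end{proof}

For a vector space $V$ of quadratic forms, let $z(V)$ be the proportion of points at which all its members vanish. The average of $(-1)^{q(x)}$ over $q\in V$ is 1 if $x$ is such a point and 0 otherwise. This gives the standard identity
\begin{equation}
\label{eq:average}
z(V)=\frac1{|V|}\sum_{q\in V}\beta(q).
\end{equation}

\section{Large intersection sizes}
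\label{sec:large}
Melo and Winter \cite{MW} noticed that $L$ is ternary whenever $\mu(L)>\frac12$. Indeed, for each $j$ the set $I(L)$ then contains some pair $x,x+e_j$, and so $L(e_j)$ is a difference of two points of $\H^m$.

We begin with a single condition, where the count is that of \cite[Lemma 7 and Corollary 8]{GJ}. Our lemmas are stated with the threshold $\frac{15}{32}$ in place of $\frac12$ so that they also apply in Section \ref{sec:small}.

\begin{lemma}
\label{lem:one}
Let $f:\R^k\to\R$ be ternary, with $a$ coefficients equal to $1$ and $b$ equal to $-1$, and let $s=a+b$. Then
\begin{equation}
\label{eq:one}
\mu(f)=2^{-s}\binom{s+1}{b+1}=2^{-s}\binom{s+1}{a}.
\end{equation}
If $\mu(f)>\frac{15}{32}$, then $\mu(f)\in\left\{1,\frac34,\frac58,\frac{35}{64},\frac12,\frac{63}{128}\right\}$. If moreover $s\leq5$, then $-2\leq f\leq3$ on $\H^k$.
\end{lemma}
\begin{proof}
Replacing $x_j$ by $1-x_j$ wherever $f(e_j)=-1$ turns $f+b$ into a sum of $s$ coordinates. Hence $2^s\mu(f)=\binom sb+\binom s{b+1}$, which is \eqref{eq:one}.

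The largest entry of Pascal's triangle at most doubles from one row to the next, so for $s\geq10$ we have $\mu(f)\leq2^{-10}\binom{11}5<\frac{15}{32}$. For $s\leq9$, the entries $\binom{s+1}j$ that exceed $\frac{15}{32}2^s$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
$s$ & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\hline
entries & 1 & 1, 2 & 3 & 4, 6 & 10 & 20 & 35 & 70 & 126 & 252\\
\hline
\end{tabular}
\end{center}
Dividing by $2^s$ gives the listed values. For $s\leq5$ these entries occur only at $j\leq3$, so $a\leq3$ and $b\leq2$ by \eqref{eq:one}.
\end{proof}

To handle several conditions together, we attach to each ternary $f:\R^k\to\R$ the quadratic form
\[
q_f(x)=\sum_{\substack{i<j\\ i,j\in S(f)}}x_ix_j+\sum_{j:\,f(e_j)=-1}x_j.
\]

\begin{lemma}
\label{lem:form}
Let $f,g:\R^k\to\R$ be ternary.
\begin{itemize}
\item[(a)] For $x\in\H^k$, we have $q_f(x)=0$ if and only if $f(x)\equiv0$ or $1\pmod4$.
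\item[(b)] The rank of $q_f$ is at least $|S(f)|-1$.
\item[(c)] If $q_f=q_g$, then $I(f)=I(g)$. In particular, if $q_f=0$, then $I(f)=\H^k$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Write $a_j=f(e_j)$. Expanding and using $x_j^2=x_j$ gives
\[
\frac{f(x)(f(x)-1)}2=\sum_{i<j}a_ia_jx_ix_j+\sum_j\frac{a_j(a_j-1)}2x_j\equiv q_f(x)\pmod2.
\]
The left-hand side is even exactly when $f(x)\equiv0$ or $1\pmod 4$.

(b) On the coordinates in $S(f)$, the matrix of $B_{q_f}$ is the identity plus the all-ones matrix, and the latter has rank at most 1.

(c) A function on $\F_2^k$ has a unique multilinear expansion. If that of $q_f=q_g$ has a term of degree 2, then the terms of degree 2 determine the support and the linear terms determine the signs, so $f=g$. Otherwise both supports have size at most 1, so $f$ and $g$ take values in $\{-1,0,1\}$ on $\H^k$. By (a), both $I(f)$ and $I(g)$ are then the zero set of $q_f$.
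\end{proof}

For a ternary map $L$, let $V(L)$ be the span of $q_{L_1},\dots,q_{L_m}$. By Lemma \ref{lem:form}(a), every member of $V(L)$ vanishes on $I(L)$.

For example, let $L(x)=(x_1+x_2-x_3,\ x_1+x_2-x_4)$. The non-zero members of $V(L)$ are
\[
(x_1+x_3)(x_2+x_3),\qquad(x_1+x_4)(x_2+x_4),\qquad(x_3+x_4)(x_1+x_2+1),
\]
each with bias $\frac12$. Both conditions take values between $-1$ and $2$, so nothing is lost modulo 4, and \eqref{eq:average} gives $\mu(L)=\frac14\left(1+\frac32\right)=\frac58$.

We can now state the full result on large sizes. It is Theorem 9 of \cite{GJ} written without recursion, and taking the union over $m$ gives Theorem \ref{thm:largeinf}.

\begin{theorem}
\label{thm:largen}
For $k\geq6$ and $m\geq1$, the set $H^+(k+m,k)$ consists of exactly the following numbers:
\begin{itemize}
\item[(i)] $2^{k-1}+2^{k-1-d}$ for $0\leq d\leq\min\{m,k-1\}$;
\item[(ii)] $2^{k-1}+2^{k-3}$ and $35\cdot2^{k-6}$;
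\item[(iii)] $2^{k-1}+2^{k-4}$, provided that $m\geq2$.
\end{itemize}
\end{theorem}

The proof rests on two lemmas. The first says that, unless a single condition suffices, $\mu(L)$ can be computed as in the example.

\begin{lemma}
\label{lem:exact}
Let $L$ be ternary with $\mu(L)>\frac{15}{32}$, and let $V=V(L)$.
\begin{itemize}
\item[(a)] If $\dim V\leq1$, then $I(L)=I(L_i)$ for some $i$.
\item[(b)] If $\dim V\geq2$, then every member of $V$ has rank at most $4$, and $\mu(L)=z(V)$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), all non-zero forms $q_{L_i}$ are equal, so the claim follows from Lemma \ref{lem:form}(c).

For (b), suppose that $q\in V$ has rank at least 6, and pick $p\in V\setminus\{0,q\}$. The forms $p$ and $p+q$ are non-zero and add up to $q$, so one of them has rank at least 4. Lemma \ref{lem:bias} and \eqref{eq:average} now give the contradiction
\[
\mu(L)\leq z(\{0,p,p+q,q\})\leq\frac14\left(1+\frac12+\frac14+\frac18\right)=\frac{15}{32}.
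\]
So all ranks are at most 4, and $|S(L_i)|\leq5$ for every $i$ by Lemma \ref{lem:form}(b). Since $\mu(L_i)\geq\mu(L)$, Lemma \ref{lem:one} shows that $L_i$ maps $\H^k$ into $\{-2,\dots,3\}$. The only numbers in this range congruent to 0 or 1 modulo 4 are 0 and 1. Hence $I(L_i)$ is the zero set of $q_{L_i}$ for every $i$, and $\mu(L)=z(V)$.
\end{proof}

The second lemma carries out the computation.

\begin{lemma}
\label{lem:count}
Let $V$ be a $d$-dimensional space of quadratic forms, all with positive bias and rank at most $4$. Let $r$ be the number of its members that have rank $4$. Then
\[
z(V)=\frac12+\frac{2-r}{2^{d+2}},
\]
and either $r=0$ or $r\geq2^{d-2}$.
\end{lemma}
\begin{proof}
The zero form has bias 1. By Lemma \ref{lem:bias}, the $r$ forms of rank 4 have bias $\frac14$ and the other $2^d-1-r$ forms have bias $\frac12$. Substituting in \eqref{eq:average} gives the formula.

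Suppose that $q^*\in V$ has rank 4, and let $u_1,\dots,u_4$ span a complement of the radical of $B_{q^*}$. For $q\in V$, consider the alternating $4\times4$ matrix with entries $b_{ij}=B_q(u_i,u_j)$. Its determinant is the square of the Pfaffian
\[
P(q)=b_{12}b_{34}+b_{13}b_{24}+b_{14}b_{23}.
\]
Each $b_{ij}$ is linear in $q$, so $P$ is itself a quadratic form on $V\cong\F_2^d$, and $P(q^*)=1$ by the choice of the $u_i$. Lemma \ref{lem:bias} gives $\beta(P)\leq\frac12$, which means that $P(q)=1$ for at least a quarter of all $q\in V$. Every such $q$ has rank 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:largen}]
Let $L:\R^k\to\R^m$ satisfy $\mu(L)>\frac12$. Then $L$ is ternary, and $d=\dim V(L)$ is at most $m$. If $d\leq1$, then $\mu(L)\in\left\{1,\frac34,\frac58,\frac{35}{64}\right\}$ by Lemmas \ref{lem:exact}(a) and \ref{lem:one}, so $|I(L)|$ appears in (i) or (ii).

Now let $d\geq2$. Each member of $V(L)$ vanishes on more than half of the points, and so has positive bias. By Lemmas \ref{lem:exact}(b) and \ref{lem:count} we have $\mu(L)=\frac12+(2-r)2^{-d-2}$, which forces $r\leq1$.
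\begin{itemize}
\item If $r=0$, then $|I(L)|=2^{k-1}+2^{k-1-d}$. This is an integer, so $d\leq k-1$ and we are in (i).
\item If $r=1$, then $2^{d-2}\leq1$. Hence $d=2$ and $\mu(L)=\frac9{16}$, and we are in (iii).
\end{itemize}

Conversely, the examples of \cite{GJ,MW} attain all these sizes, once they are padded with zero conditions. For (i), take $L_i(x)=x_i+x_k$ for $1\leq i\leq d$. Then $I(L)$ has $2^{k-1}$ points with $x_k=0$ and $2^{k-1-d}$ points with $x_k=1$. For (ii), take one condition with $(a,b)=(2,2)$ or $(3,3)$ in \eqref{eq:one}. For (iii), take $L(x)=(x_1+x_2,\ x_3+x_4)$, which has $\mu(L)=\left(\frac34\right)^2$.
\end{proof}

Only the examples used $k\geq6$, and those for (i) exist for all $k\geq1$. As $35\cdot2^{k-6}$ is not an integer for $k\leq5$, the proof also confirms Conjecture \ref{conj:large} in that range.

\section{Small intersection sizes}
\label{sec:small}
To use the lemmas above just below $2^{k-1}$, we need to know that $L$ is still ternary there. This is contained in Lemma 14 of \cite{GJ}. We follow the argument given there, with a direct count in place of the Littlewood--Offord estimate.

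\begin{lemma}
\label{lem:ternary}
If $\frac{15}{32}<\mu(L)<\frac12$, then $L$ is ternary.
\end{lemma}
\begin{proof}
Suppose not, say $\alpha=L_1(e_1)\notin\{-1,0,1\}$. Whatever the other coordinates are, at most one value of $x_1$ puts $x$ in $I(L_1)$. In particular, $\mu(L_1)\leq\frac12$.

Assume first that $|S(L_1)|\geq5$, say $\{1,\dots,5\}\subseteq S(L_1)$. Fix $x_6,\dots,x_k$ and write $L_1(x)=\alpha x_1+g(x_2,\dots,x_5)$. If we start at a point of $\H^4$ minimising $g$ and flip the four coordinates in turn, then $g$ increases strictly at each step. So $g$ takes at least five values. One of them lies outside $\{0,1,-\alpha,1-\alpha\}$, and where it is taken neither value of $x_1$ works. Hence at most 15 of the 32 choices of $x_1,\dots,x_5$ give a point of $I(L_1)$, contradicting $\mu(L)>\frac{15}{32}$.

Therefore $|S(L_1)|\leq4$. Then $\mu(L_1)$ is a multiple of $\frac1{16}$ in $\left(\frac{15}{32},\frac12\right]$, so it equals $\frac12$. Since $\mu(L)<\frac12$, there is another condition, say $L_2$, such that $M=(L_1,L_2)$ has $\frac{15}{32}<\mu(M)<\frac12$. This is not a multiple of $\frac1{32}$, so $|S(L_1)\cup S(L_2)|\geq6$, and we can choose two coordinates in $S(L_2)\setminus S(L_1)$. When only these two vary, $L_1$ is constant and $L_2$ takes at least three values. Thus $\mu(M)\leq\frac34\mu(L_1)=\frac38$, again a contradiction.
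\end{proof}

We also need the minimum weight of Reed--Muller codes \cite[Chapter 13]{MS}: a non-zero function $\F_2^k\to\F_2$ of degree $e$ equals 1 on a proportion at least $2^{-e}$ of the points. To see this, choose a monomial of degree $e$ in its multilinear expansion. However the other $k-e$ variables are fixed, this monomial survives, so the function equals 1 somewhere on each of the resulting subcubes.

\begin{proof}[Proof of Theorem \ref{thm:small}]
The values $\frac{15}{32}$, $\frac{63}{128}$ and $\frac12$ of $\mu$ come from $(a,b)=(4,1)$, $(4,4)$ and $(0,1)$ in \eqref{eq:one}.

Now suppose that $\frac{15}{32}<\mu(L)<\frac12$. By Lemma \ref{lem:ternary} we may define $V=V(L)$ and $d=\dim V$. If $d\leq1$, then $\mu(L)=\frac{63}{128}$ by Lemmas \ref{lem:exact}(a) and \ref{lem:one}. It remains to rule out $d\geq2$. In that case Lemma \ref{lem:exact}(b) shows that $z(V)=\mu(L)$ and that all ranks in $V$ are at most 4.

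We claim that every $q\in V$ has positive bias. If $\beta(q)<0$, then $\beta(q)\leq-\frac14$ by Lemma \ref{lem:bias}, and so $z(V)\leq\frac38$. If $\beta(q)=0$, then $q$ vanishes on half of the points, and since $z(V)<\frac12$, some $p\in V$ equals 1 at a zero of $q$. The function $p(1+q)$ is then non-zero and has degree at most 4. It equals 1 exactly where $q=0$ and $p=1$, so $z(V)\leq\frac12-\frac1{16}$. Both bounds contradict $z(V)>\frac{15}{32}$, which proves the claim.

So Lemma \ref{lem:count} applies. From $z(V)<\frac12$ we get $r\geq3$, and hence also $r\geq2^{d-2}$. It follows that $r-2\geq2^{d-3}$, by the first bound when $d\leq3$ and by the second when $d\geq4$. But then $z(V)\leq\frac12-\frac1{32}=\frac{15}{32}$, a contradiction.
\end{proof}

\section{Conclusion}
The proof shows why Conjecture \ref{conj:large} fails at only one value. Once two of the forms $q_{L_i}$ are linearly independent, a large intersection is the zero set of a space of quadratic forms, and its size is as Melo and Winter predicted. The size $35\cdot2^{k-6}$ can therefore arise only when a single condition defines the intersection, and it comes from the entries $\binom73=\binom74$ and $\binom84$ of Pascal's triangle.

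The inequality $\mu(L)>\frac{15}{32}$ in Lemma \ref{lem:ternary} cannot be relaxed, since the non-ternary condition $f(x)=2x_1+x_2+x_3-x_4-x_5$ has $\mu(f)=\frac{15}{32}$. Groenland and Johnston \cite{GJ} conjecture that, for every fixed $M$ and all large $k$, a positive proportion of the integers up to $2^{k-M}$ is missing from $H(\infty,k)$. To approach this by the present method one would have to deal with such conditions as well.

\end{document}
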